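\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\alpha}
\newcommand{\pp}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Area}{Area}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\title[Degenerate minimal layers]{Degenerate minimal layers for the Allen--Cahn equation in bounded domains}
\author{Claude}
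\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Neumann problem for $\A^2\Delta u+u(1-u^2)=0$ in a smooth bounded domain of $\R^N$, $N\ge2$, near a separating minimal hypersurface $M$ that meets the boundary orthogonally. No nondegeneracy is assumed. We show that the solutions with a single layer near $M$ correspond exactly to the critical points of a function on the space of Jacobi fields, and we compute this function up to an error $O(\A^3)$ in $C^1$. This gives existence and nonexistence criteria for degenerate $M$. It also shows that every such $M$ carries a layer after a deformation of the domain of size $O(\A^2)$. The last statement is optimal: there are strictly convex domains in which the critical catenoid carries no layer, even after deformations of size $o(\A^2)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminary discussion}
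This paper concerns the problem
\begin{equation}\label{AC}
\A^2\Delta u+u(1-u^2)=0\quad\text{in }\Omega,\qquad \pp_\nn u=0\quad\text{on }\pp\Omega,
\end{equation}
for small $\A>0$, where $\nn$ is the outward unit normal. The associated energy is
$$
J_\A(u)=\int_\Omega e(u),\qquad e(u)=\frac\A2|\nabla u|^2+\frac1\A W(u),\qquad W(u)=\frac14(1-u^2)^2 .
$$
A transition between the phases $\pm1$ is modelled on $w(t)=\tanh(t/\sqrt2)$, and costs $\sigma=\int_\R w'^2=2\sqrt2/3$ per unit area. As $\A\to0$, the transition layers of solutions with bounded energy approach generalized minimal hypersurfaces with free boundary, see \cite{Mo2,HT,LPS}. We ask which minimal hypersurfaces arise in this way.

\medskip
Kohn and Sternberg \cite{KS} showed that isolated local minimizers of perimeter do. For other critical points, most results assume that there are no nontrivial Jacobi fields. Under this assumption Pacard and Ritor\'e \cite{PR} constructed layers in compact manifolds of any dimension, and Kowalczyk \cite{K} treated segments in planar domains. Agudelo, del Pino and Wei \cite[Theorem 1]{ADW} treated nondegenerate portions, in a domain of $\R^3$, of complete embedded minimal surfaces of finite total curvature. In closed manifolds, De Philippis and Pigati \cite{DP} gave a variational existence proof and Guaraco, Marques and Neves \cite{GMN} proved uniqueness, again in the nondegenerate case.

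\medskip
Less is known in the presence of Jacobi fields. Caju and Gaspar \cite{CG} proved existence in closed manifolds when all Jacobi fields come from isometries. Alikakos, Fusco and Kowalczyk \cite{AFK} studied planar domains containing a rectangle. Mantoulidis \cite{Ma} and Chen and Gaspar \cite{ChG} found totally geodesic slices, in product regions of closed manifolds, that are not limits of solutions.

\subsection{Main results}
Our aim is to remove the nondegeneracy assumption from the theorems of \cite{ADW,PR}. Unless stated otherwise, $(\overline\Omega,g)$ is a compact connected Riemannian manifold of dimension $N=n+1\ge2$ with smooth, possibly empty, boundary. We assume only the following.

\begin{itemize}
\item[(H)] $M\subset\overline\Omega$ is a smooth compact embedded minimal hypersurface with $\pp M=M\cap\pp\Omega$, meeting $\pp\Omega$ orthogonally. The set $\overline\Omega\setminus M$ is the union of disjoint relatively open sets $\Omega^+$ and $\Omega^-$ lying on opposite sides of $M$.
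\end{itemize}

Let $\chi=\pm1$ in $\Omega^\pm$ and put
$$
d_\A(u)=\|u-\chi\|_{L^1(\Omega)}+\big|J_\A(u)-\sigma|M|\big| .
$$
We call $M$ \emph{realized} if \eqref{AC} has solutions $u_\A$, for all small $\A$, with $d_\A(u_\A)\to0$. We call it \emph{obstructed} if there are no such solutions along any sequence $\A_j\to0$.

\medskip
Let $\nu$ be the unit normal pointing into $\Omega^+$, $A$ the second fundamental form, $H=\Div\nu$ the mean curvature, and $\kappa=\langle\nabla_\nu\nn,\nu\rangle$. The second variation of area is
$$
Q(h,h)=\int_M\Big(|\nabla h|^2-(|A|^2+\Ric(\nu,\nu))h^2\Big)-\int_{\pp M}\kappa h^2 .
$$
Its kernel is the space of Jacobi fields, whose dimension we denote by $k$. The Lyapunov--Schmidt reduction of the area, recalled in Section \ref{s:jacobi}, gives hypersurfaces $M_a$ orthogonal to $\pp\Omega$, for small $a\in\R^k$, with $M_0=M$. We set
\begin{equation}\label{AB}
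\cA(a)=|M_a|,\qquad \cB(a)=\int_{M_a}\big(|A|^2+\Ric(\nu,\nu)-H^2\big)+\int_{\pp M_a}\kappa .
\end{equation}
The hypersurface $M_a$ is minimal exactly when $\nabla\cA(a)=0$.

\begin{theo}\label{T1}
Assume {\rm(H)}. There are $r,\delta_1,C>0$ and, for every small $\A$, a smooth family $u_{\A,a}\in C^\infty(\overline\Omega)$, $a\in\R^k$, $|a|<r$, such that the following holds with $\cA_\A(a)=\sigma^{-1}J_\A(u_{\A,a})$.
\begin{itemize}
\item[(a)] $u_{\A,a}$ solves \eqref{AC} if and only if $\nabla\cA_\A(a)=0$.
\item[(b)] $d_\A(u_{\A,a})\to0$ as $(\A,a)\to0$. Conversely, every solution $u$ of \eqref{AC} with $d_\A(u)<\delta_1$ equals $u_{\A,a}$ for exactly one $a$, and $a\to0$ as $\A+d_\A(u)\to0$.
\item[(c)] We have
$$
\Big\|\cA_\A-\cA+\frac{\pi^2-6}{12}\,\A^2\cB\Big\|_{C^1(\{|a|<r\})}\le C\A^3 .
$$
\item[(d)] In tubular coordinates $(y,z)$ in which $z$ is the signed distance to $M_a$,
$$
u_{\A,a}=w\Big(\frac{z-h(y)}\A\Big)+O_{H^1}(\A),\qquad \|h\|_{H^1}\le C\A^{3/2}.
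$$
As $(\A,a)\to0$, the zero set of $u_{\A,a}$ tends to $M$ in $C^1$, and $u_{\A,a}\to\chi$ locally uniformly in $\overline\Omega\setminus M$. If $u=u_{\A,a}$ solves \eqref{AC}, its Morse index and nullity satisfy $\ind Q\le\ind u\le\ind u+\nul u\le\ind Q+k$.
\end{itemize}
\end{theo}

For $k=0$ the condition in (a) is empty. We then recover the existence results of \cite{ADW,PR}, together with uniqueness and the Morse index.

\medskip
Say that $0$ is an \emph{essential} critical point of a smooth function $f$ on $\R^k$ if, for every small ball about $0$, every smooth function sufficiently $C^1$-close to $f$ on this ball has a critical point in it. Strict local extrema are essential, and so are isolated zeros of $\nabla f$ of nonzero degree. More generally, so is every isolated critical point with a nontrivial critical group \cite[Chapter I, \S5]{Chang}.

\begin{theo}\label{T2}
Assume {\rm(H)}.
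\begin{itemize}
\item[(a)] If $0$ is essential for $\cA$, then $M$ is realized.
\item[(b)] If every Jacobi field is the normal component of a Killing field tangent to $\pp\Omega$, then $M$ is realized.
\item[(c)] Let $\cA$ be constant near $0$. Then $M$ is realized if $0$ is essential for $\cB$, and obstructed if $\nabla\cB(0)\ne0$.
\item[(d)] Let $k=1$ and $\cA(a)=|M|+c_qa^q+O(a^{q+1})$ with $q$ odd. Then $M$ is realized if $c_q\cB'(0)>0$, and obstructed if $c_q\cB'(0)<0$.
\end{itemize}
\end{theo}

Part (b) extends \cite{CG} to manifolds with boundary. The next result needs no condition on the Jacobi fields.

\begin{theo}\label{T3}
Let $\Omega\subset\R^N$ be a smooth bounded domain and assume {\rm(H)}. There are smooth vector fields $X_1,\dots,X_k$ on $\R^N$ and parameters $\tau(\A)=O(\A^2)$ in $\R^k$ with the following property. For all small $\A$, with $\Psi_\A=\mathrm{id}+\sum_i\tau_i(\A)X_i$, problem \eqref{AC} has a solution $u_\A$ in $\Psi_\A(\Omega)$, and
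$$
d_\A(u_\A\circ\Psi_\A)\to0,\qquad u_\A\circ\Psi_\A\to\chi\ \text{ locally uniformly in }\overline\Omega\setminus M .
$$
When $k=1$, such solutions exist for every choice of $\tau(\A)\to0$ if and only if $0$ is essential for $\cA$.
\end{theo}

One would like to dispense with the deformation. This is impossible, even for catenoids in strictly convex domains, and the order $\A^2$ cannot be improved.

\begin{theo}\label{T4}
Let $M$ satisfy {\rm(H)} in the unit ball of $\R^N$. There are strictly convex domains $\Omega$, arbitrarily $C^\infty$-close to the ball, in which $M$ satisfies {\rm(H)} with the same form $Q$, and such that the following holds for every sequence $\A_j\to0$.
\begin{itemize}
\item[(a)] No solutions $u_j$ of \eqref{AC} converge to $\chi$ locally uniformly in $\overline\Omega\setminus M$.
\item[(b)] If $\|\Psi_j-\mathrm{id}\|_{C^2}=o(\A_j^2)$, there are no solutions $u_j$ in $\Psi_j(\Omega)$ with bounded energy such that $u_j\circ\Psi_j\to\chi$ locally uniformly in $\overline\Omega\setminus M$.
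\end{itemize}
\end{theo}

The criterion in Theorem \ref{T1} is necessary and sufficient, but the explicit criteria of Theorem \ref{T2} do not decide every case. No criterion involving only a small neighborhood of $M$ can do so in this generality: the slices in \cite[Theorem A]{ChG} have isometric neighborhoods, and exactly one of them is realized.

\medskip
Several tools come from earlier work. The coordinates adapted to $\pp\Omega$, and the splitting into a displacement and an orthogonal remainder, are from \cite{PR,DKW}. We solve the projected problem by a penalized minimization in the spirit of \cite{Wh1,CL,DP}. Both this step and Theorem \ref{T1}(b) rest on a regularity result for single layers up to the boundary. Its proof uses Wang's Liouville theorem \cite{Wa}, a two-sided form of Modica's estimate \cite{Mo1}, and White's blow-up argument \cite{Wh2}. Related second order estimates appear in \cite{WW,CM,An} and, for stable Neumann solutions, in \cite{DDPS}. In closed manifolds the index bounds in (d) are known, see \cite{CM}.

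\medskip
Section \ref{s:jacobi} contains the reduction of the area, examples, and the proof of Theorem \ref{T4}. Sections \ref{s:geom} and \ref{s:approx} set up the coordinates and the approximation. In Section \ref{s:proof} we deduce Theorems \ref{T1}--\ref{T3} from three propositions, which are proved in Sections \ref{s:linear} and \ref{s:nonlinear}.

\section{The Jacobi operator and the reduced area}\label{s:jacobi}

The form $Q$ is associated with the Robin problem
$$
-\Delta_MZ-(|A|^2+\Ric(\nu,\nu))Z=\mu Z\ \text{ in }M,\qquad \pp_\nn Z=\kappa Z\ \text{ on }\pp M .
$$
Let $m=k+\ind Q$. Choose eigenfunctions $Z_1,\dots,Z_m$, orthonormal for the inner product $(\cdot,\cdot)$ of $L^2(M)$, with eigenvalues $\mu_i=0$ for $i\le k$ and $\mu_i<0$ for $k<i\le m$.

Extend $\overline\Omega$ and $M$ slightly beyond $\pp\Omega$, and let $z$ be the signed distance to the extension of $M$. By orthogonality, $\pp_\nn z$ vanishes on $\pp M$. Hence there is a vector field $Y=\nabla z+O(z)$ near $M$ that is tangent to $\pp\Omega$ and has $Yz=1$. For a small $\eta>0$, its flow identifies a neighborhood $\NN$ of $M$ in $\overline\Omega$ with
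$$
\{(y,z):\ y\in M,\ |z|<7\eta\}.
$$
We write $dy$ for the area element of $M$. We fix an even cutoff function $0\le\zeta\le1$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$.

For Theorem \ref{T3} we carry along a smooth finite dimensional family of metrics $g_\tau$ with $g_0=g$, and write $p=(a,\tau)$. Let $\Area_\tau(h)$ be the $g_\tau$-area of the graph $z=h(y)$. Then $\Area_0'(0)=0$ and $\Area_0''(0)=Q$. By the implicit function theorem in H\"older spaces, for small $p$ the problem
\begin{equation}\label{LS}
\Area_\tau'(h)=\sum_{i\le k}\ell_i\,(Z_i,\cdot),\qquad (Z_i,h)=a_i\quad(i\le k)
\end{equation}
has a unique small solution $(h_p,\ell(p))$. It is smooth in $(p,y)$ by elliptic regularity. The right hand side has no boundary term, so the graph $M_p$ of $h_p$ meets $\pp\Omega$ orthogonally. Define $\cA(p)$ and $\cB(p)$ by \eqref{AB} in the metric $g_\tau$. Then $\nabla_a\cA=\ell$, and
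$$
h_{(a,0)}=\sum_i a_iZ_i+O(|a|^2),\qquad \ell(a,0)=O(|a|^2).
$$

\subsection{Examples}
Let $\Omega\subset\R^2$ have constant width $L$ and positive curvature. Every normal chord satisfies (H) with $k=1$, and $\cA\equiv L$. If $\rho$ is the radius of curvature at one end of the chord, then $\cB=1/\rho+1/(L-\rho)$. By Theorem \ref{T2}(c), the chords at which this function has a strict local extremum are realized, and those with $\rho'\ne0$ and $\rho\ne L/2$ are obstructed.

\medskip
Next let $M$ be the critical catenoid in the unit ball of $\R^3$. It has index $4$ and $k=2$, with Jacobi fields given by rotations \cite{T}. Consider
\begin{equation}\label{dom}
\Omega=\{x:\ |x|<1+\gamma f(x/|x|)\},\qquad \gamma>0\text{ small}.
\end{equation}
Take $f=\beta\,\dist(\cdot,\pp M)^4$ near $\pp M$, with any smooth $\beta>0$. Rotations of the complete catenoid, cut by $\Omega$, are graphs of functions $\tilde h_a$ with $(Z_i,\tilde h_a)=a_i$. They are minimal and meet $\pp\Omega$ at an angle $\pi/2+O(|a|^3)$. Hence $h_a=\tilde h_a+O(|a|^3)$, and
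$$
\cA(a)=\Area(\tilde h_a)+O(|a|^6)=|M|+\gamma\int_{\pp M}\beta\,(a_1Z_1+a_2Z_2)^4+O(|a|^5).
$$
So $0$ is a strict local minimum of $\cA$, and $M$ is realized. Here $M$ is unstable and degenerate, and $\Omega$ need not have any symmetry. A cubic perturbation of the ball has the opposite effect.

\begin{proof}[Proof of Theorem \ref{T4}]
Fix $y_0\in\pp M$ and a rotation field $X$ with $X(y_0)=\nu(y_0)$. The flow of $X$ gives coordinates $(y,s)$ on a piece of the unit sphere, where $y$ lies in a small neighborhood $D$ of $y_0$ in $\pp M$ and $|s|<3s_0$. In these coordinates $X=\pp_s$ and $\chi=\operatorname{sgn}s$. Define $\Omega$ by \eqref{dom} with
$$
f=\beta(y)\,\zeta(s/s_0)\,s^3,\qquad 0\le\beta\in C_c^\infty(D),\quad\beta\not\equiv0 .
$$
Since $f=O(\dist(\cdot,\pp M)^3)$, for small $\gamma$ the domain is strictly convex and $M$ satisfies (H) in it, with the same $Q$. Parametrize $\pp\Omega$ radially. Then $\langle X,\nn\rangle$ is a positive multiple of $-Xf$. It vanishes outside $\operatorname{supp}f$, and it is at most $-c\beta s^2$ for $|s|\le s_0$.

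Suppose that $u=u_j$ is as in (a) or (b), with $\Psi_j=\mathrm{id}$ in case (a), and put $\Omega_j=\Psi_j(\Omega)$. Multiplying the equation by $X\cdot\nabla u$ and by $x\cdot\nabla u$ gives
\begin{equation}\label{poho}
\int_{\pp\Omega_j}e(u)\langle X,\nn\rangle=0,\qquad \int_{\pp\Omega_j}e(u)\langle x,\nn\rangle\le NJ_\A(u).
\end{equation}
We have $|u|\le1$ and $|\nabla u|\le C/\A$. Identify $\pp\Omega_j$ with $\pp\Omega$ through $\Psi_j$. For each $y\in\operatorname{supp}\beta$, the function $u(y,\cdot)$ has a zero in $|s|<s_0/2$. So $e(u)\ge c/\A$ on an interval of length $c\A$, and
$$
\int_{-s_0}^{s_0}s^2e(u)\,ds\ge c\A^2 .
$$
The set $\operatorname{supp}f\cap\{|s|\ge s_0\}$ is compact and disjoint from $M$. Since $|u|\to1$ uniformly near it, the maximum principle and gradient estimates give $e(u)\le Ce^{-c/\A}$ there. Now \eqref{poho} yields
$$
0\le-c\A^2+Ce^{-c/\A}+C\|\Psi_j-\mathrm{id}\|_{C^1}J_\A(u),
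$$
which is false for large $j$ in both cases.
\end{proof}

\section{Geometrical computations}\label{s:geom}

We first move $M_p$ back to $M$. Extend $h_p$ and $g_\tau$ beyond the boundary, smoothly in $p$, and let $z_p$ be the signed $g_\tau$-distance to the extended graph, so that $z_0=z$. Let $\Theta_p$ be the diffeomorphism of $\overline\Omega$ that is the identity outside $\NN$ and satisfies
$$
\Theta_p^{-1}(y,z)=\big(y,\ z+\zeta(z/3\eta)\,(z_p(y,z)-z)\big).
$$
For small $p$ we have $\Theta_p(M)=M_p$, and $z_p\circ\Theta_p=z$ for $|z|\le2\eta$. Define a metric $g_p$, signed measures $\mathfrak m_i$ and smooth functions $\varphi_{p,i}$, $i\le m$, by
$$
g_p=\Theta_p^*g_\tau,\qquad d\mathfrak m_i=\zeta(z/2\eta)Z_i(y)\,dy\,dz,\qquad \Theta_p^*\,d\mathfrak m_i=\varphi_{p,i}\,dv_{g_p}.
$$
Let $S_p(t)$ be the $g_p$-area of $\{z=t\}$. It is smooth in $(p,t)$.

\begin{lemma}\label{L:geom}
In the metric $g_p$ we have $|\nabla z|=1$ for $|z|\le2\eta$, and
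$$
\Delta z=\sum_{i\le k}\ell_i(p)\varphi_{p,i}\ \text{ on }M,\qquad \pp_\nn z=0\ \text{ on }\pp M .
$$
Moreover $S_p(0)=\cA(p)$ and $S_p''(0)=-\cB(p)$.
\end{lemma}

\begin{proof}
The statements on $|\nabla z|$ and $\pp_\nn z$ hold by construction. Up to a constant, $(Z_i,h)$ is the $\mathfrak m_i$-measure of the region below the graph of $h$. So, after pulling back, \eqref{LS} says that $\int Hv=\sum_i\ell_i\int\varphi_{p,i}v$ for every normal velocity $v$. This is the formula for $\Delta z=H$.

The normal exponential map has Jacobian $1+tH+\frac{t^2}2(H^2-|A|^2-\Ric(\nu,\nu))+O(t^3)$. A normal geodesic starting on $\pp M$ is tangent to $\pp\Omega$, and at time $t$ it lies at signed distance $\kappa t^2/2+O(t^3)$ outside $\Omega$. The parallel hypersurface therefore loses a boundary strip of this signed width. Adding the two contributions gives $S_p''(0)$.
\end{proof}

To displace the layer by a small $h\in C^1(M)$ we use
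$$
\Phi_h(y,z)=(y,\ z+\zeta_2(z)h(y)),\qquad\zeta_2(z)=\zeta(z/2\eta),
$$
extended by the identity. The $g_p$-energy of $v\circ\Phi_h^{-1}$ in $\NN$ is
\begin{equation}\label{pull}
\int_\NN\Big(\frac\A2\,\mathsf a(dv,dv)+\frac1\A\,\mathsf b\,W(v)\Big)dy\,dz ,
\end{equation}
where $\mathsf b\,dy\,dz$ is the volume element of $\Phi_h^*g_p$ and $\mathsf a=\mathsf b\,(\Phi_h^*g_p)^{-1}$. These coefficients are smooth functions of $(p,y,z,\hh)$, where $\hh=(h(y),dh(y))$.

\begin{lemma}\label{L:coef}
At $p=0$, $z=0$, $\hh=0$ we have $D_\hh\mathsf b=D_\hh\mathsf a^{zz}=0$ and
$$
\frac12\int_MD_\hh^2(\mathsf a^{zz}+\mathsf b)[\hh_1,\hh_2]\,dy=Q(h_1,h_2).
$$
\end{lemma}

\begin{proof}
Write $dv_g=\rho\,dy\,dz$. Since $|\nabla z|=1$, $\rho\,dy$ is the area element of the level sets of $z$. So $\pp_z\rho(y,0)=0$ by minimality. For $p=0$ and $z=0$ we have $\mathsf b=\rho(y,h)$ and $\mathsf a^{zz}=\mathsf b\,|dz-dh|^2$, the norm being taken at $(y,h)$. As $dz$ is orthogonal to the $dy^i$ along $M$, we have $|dz-dh|=1+O(|\hh|^2)$. This proves the first claim. The area integrand of the graph is $\mathsf b\,|dz-dh|$. It differs from $\frac12(\mathsf a^{zz}+\mathsf b)$ by $\frac12\mathsf b\,(|dz-dh|-1)^2=O(|\hh|^4)$, which proves the second.
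\end{proof}

\section{The approximation}\label{s:approx}

We take $U=\chi+\zeta(z/\eta)\big(w(z/\A)-\chi\big)$ in $\NN$, and $U=\chi$ elsewhere. Let $\cH$ be the space of pairs $\xi=(h,\phi)\in H^1(M)\times H^1(\Omega)$ such that
\begin{equation}\label{orth}
\int\phi(y,z)\,U_z(z)\,dz=0\quad\text{for a.e. }y\in M,
\end{equation}
with the norm
$$
\|\xi\|^2=\|h\|_{H^1(M)}^2+\|\phi\|_\A^2,\qquad\|\phi\|_\A^2=\int_\Omega\big(\A|\nabla\phi|^2+\A^{-1}\phi^2\big).
$$
Norms of linear and bilinear forms on $\cH$ refer to $\|\cdot\|$. For $\xi$ of class $C^1$ we also set
$$
|\xi|_*=\|h\|_{C^1}+\|\phi\|_{L^\infty}+\sup_{y\in M}\Big(\int_{-7\eta}^{7\eta}\big(\A|\nabla\phi|^2+\A^{-1}\phi^2\big)dz\Big)^{1/2},
\qquad u_\xi=(U+\phi)\circ\Phi_h^{-1}.
$$

Let $G(u)=(u-u^3/3)/\sqrt2$. Then $G'=\sqrt{2W}$ on $[-1,1]$, $G'(w)=w'$, and $G(\pm1)=\pm\sigma/2$. Let $J_{\A,p}$ be the energy in the metric $g_p$, and put
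$$
F_p(\xi)=J_{\A,p}(u_\xi),\qquad V_{p,i}(u)=-\int_\Omega\big(G(u)-G(U)\big)\varphi_{p,i}\,dv_{g_p}.
$$
We write $V_{p,i}(\xi)$ for $V_{p,i}(u_\xi)$, and $V_p^l=(V_{p,1},\dots,V_{p,l})$, $V_p=V_p^k$. Note that $V_p^l(0)=0$ at $\xi=0$, for all $p$. The error of the approximation is the linear form
$$
R_p=F_p'(0)-\ell(p)\cdot V_p'(0)\in\cH^* .
$$

\begin{lemma}\label{L:error}
We have $\|R_p\|+\|\pp_pR_p\|\le C\A^{3/2}$. Moreover, in $C^1$ with respect to $p$,
$$
\sigma^{-1}F_p(0)=\cA(p)-\frac{\pi^2-6}{12}\,\A^2\cB(p)+O(\A^4).
$$
\end{lemma}

\begin{proof}
We omit the terms produced by the cutoff in $U$, which are exponentially small together with their $p$-derivatives. By the coarea formula, $F_p(0)=\int\A^{-1}w'(z/\A)^2S_p(z)\,dz$. The expansion follows from Lemma \ref{L:geom}, since $w'$ is even and $\int t^2w'^2\,dt=\sigma(\pi^2-6)/6$.

The variation of $u_\xi$ at $0$ in the direction $(h,\phi)$ is $\dot u=\phi-hU_z$. Integrating by parts,
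$$
R_p(h,\phi)=\int_\Omega\Big(\sum_{i\le k}\ell_i\varphi_{p,i}-\Delta z\Big)w'(z/\A)\,\dot u+\int_{\pp\Omega}\pp_\nn z\;w'(z/\A)\,\dot u ,
$$
where the integrals extend over $|z|\le\eta$. By Lemma \ref{L:geom}, both coefficients, including the volume elements, have the form $z\,q(p,y,z)$ with $q$ smooth. The same is then true of their $p$-derivatives.

The function $zw'(z/\A)$ has norm $O(\A^{3/2})$ in $L^2(\Omega)$ and in $L^2(\pp\Omega)$. Also
$$
\int_\Omega\phi^2+\int_{\pp\Omega}\phi^2\le C\int_\Omega(\phi^2+|\phi||\nabla\phi|)\le C\|\phi\|_\A^2 .
$$
This bounds the terms with $\phi$. The terms with $h$ are $O(\A^2)\|h\|_{H^1}$, because $\int zq\,\A^{-1}w'(z/\A)^2dz=O(\A^2)$ by parity.
\end{proof}

\section{The proof of Theorem \ref{T1}}\label{s:proof}

\subsection{The projected problem}
For $l\in\{k,m\}$ and $\la\in\R^l$ define
$$
\cG_p^l(\xi,\la)=\big(F_p'(\xi)-\la\cdot(V_p^l)'(\xi),\ V_p^l(\xi)\big)\in\cH^*\times\R^l .
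$$
Put also $L(\phi_1,\phi_2)=\int_\Omega\big(\A\langle\nabla\phi_1,\nabla\phi_2\rangle+\A^{-1}W''(U)\phi_1\phi_2\big)dv_g$. The first proposition holds in a neighborhood whose size does not depend on $\A$.

\begin{prop}\label{P:lin}
Let $\xi\in\cH$ be of class $C^1$, and let $\delta=|\xi|_*+|p|+\A$ be small. Then for $\xi_1,\xi_2\in\cH$,
\begin{align}
|F_p''(\xi)[\xi_1,\xi_2]-\sigma Q(h_1,h_2)-L(\phi_1,\phi_2)|&\le C\delta\|\xi_1\|\|\xi_2\|,\label{hess}\\
|V_{p,i}'(\xi)\xi_1-\sigma(Z_i,h_1)|&\le C\delta\|\xi_1\|,\label{dV}\\
L(\phi_1,\phi_1)&\ge c\|\phi_1\|_\A^2 .\label{coer}
\end{align}
The forms $F_p''(\xi)$, $V_{p,i}'(\xi)$, $V_{p,i}''(\xi)$ and their first $p$-derivatives are uniformly bounded.

There is $\delta_0>0$ such that, for $|p|+\A<\delta_0$, the derivative of $\cG_p^l$ is injective at every point of $\mathcal O=\{|\xi|_*+|\la|<\delta_0\}$, and on $\mathcal O$
\begin{equation}\label{stab}
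\|\xi-\tilde\xi\|+|\la-\tilde\la|\le C\|\cG_p^l(\xi,\la)-\cG_p^l(\tilde\xi,\tilde\la)\| .
\end{equation}
\end{prop}

The second proposition shows that every single layer enters this neighborhood.

\begin{prop}\label{P:reg}
Let $(\A_j,p_j)\to0$ and let $f_j$ be smooth functions, bounded in $C^3(\overline\Omega)$. Let $u_j:\overline\Omega\to[-1,1]$ solve, in the metric $g_{p_j}$,
\begin{equation}\label{forced}
-\A_j\Delta u_j+\A_j^{-1}W'(u_j)=f_jG'(u_j)\ \text{ in }\Omega,\qquad\pp_\nn u_j=0\ \text{ on }\pp\Omega .
\end{equation}
Assume that $u_j\to\chi$ in $L^1$ and $J_{\A_j,p_j}(u_j)\to\sigma|M|$. Then $u_j\to\chi$ locally uniformly in $\overline\Omega\setminus M$. For large $j$, the set $\{u_j=0\}$ is a graph over $M$ tending to $M$ in $C^1$, and $u_j=u_{\xi_j}$ with $\xi_j\in\cH$ smooth and $|\xi_j|_*\to0$.
\end{prop}

\begin{prop}\label{P:ex}
For small $(\A,p)$, the map $\cG_p^k$ has a unique zero $(\xi(p),\la(p))$ in $\mathcal O$. It is smooth, depends smoothly on $p$, and $|\xi(p)|_*+|\la(p)|\to0$ as $(\A,p)\to0$. The function $u_{\xi(p)}$ takes values in $[-1,1]$ and solves \eqref{forced} with $f=-\sum_{i\le k}\la_i\varphi_{p,i}$. The derivative of $\xi\mapsto u_\xi$ at $\xi(p)$ is an isomorphism from $\cH$ onto $H^1(\Omega)$.
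\end{prop}

We define
$$
u_{\A,p}=u_{\xi(p)}\circ\Theta_p^{-1},\qquad\cA_\A(p)=\sigma^{-1}F_p(\xi(p)),
$$
and prove Theorem \ref{T1} with the parameter $\tau$ included.

\subsection{Expansion of the reduced energy}
Write $\xi=\xi(p)$ and $\la=\la(p)$. Since $\cG_p^k(0,\ell)=(R_p,0)$, estimate \eqref{stab} and Lemma \ref{L:error} give
\begin{equation}\label{size}
\|\xi\|+|\la-\ell|\le C\A^{3/2}.
\end{equation}
From $V_p(\xi)=V_p(0)=0$ and Taylor's formula we get $V_p'(0)\xi=O(\A^3)$. Therefore
$$
F_p(\xi)-F_p(0)=R_p\xi+\ell\cdot V_p'(0)\xi+O(\|\xi\|^2)=O(\A^3).
$$
To estimate the derivative, we use $F_p'(\xi)=\la\cdot V_p'(\xi)$ and differentiate the identities $V_p(\xi(p))=0$ and $V_p(0)=0$. This gives
\begin{align*}
\frac{d}{dp}\big[F_p(\xi(p))-F_p(0)\big]
&=(\pp_pF_p-\la\cdot\pp_pV_p)(\xi)-(\pp_pF_p-\la\cdot\pp_pV_p)(0)\\
&=\big(\pp_pF_p'(0)-\la\cdot\pp_pV_p'(0)\big)\xi+O(\|\xi\|^2)\\
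&=(\pp_pR_p)\xi+\pp_p\ell\cdot V_p'(0)\xi+(\ell-\la)\cdot\pp_pV_p'(0)\xi+O(\A^3).
\end{align*}
Every term in the last line is $O(\A^3)$. With Lemma \ref{L:error}, this proves (c).

The first assertion of (b) follows from (c) and $|\xi|_*\to0$. The description of $u_{\A,a}$ in (d) follows from \eqref{size} and Proposition \ref{P:reg}, in the coordinates $\Theta_p(y,z)$. At a solution of \eqref{AC}, the Hessian of the energy corresponds to $F_p''(\xi)$ under the isomorphism of Proposition \ref{P:ex}. By \eqref{hess} and \eqref{coer}, this form is negative definite on the span of the $(Z_i,0)$, $k<i\le m$. It is positive definite on the subspace where $h\perp Z_1,\dots,Z_m$. This gives the index bounds.

\subsection{Adjusting $a$ to make the multipliers vanish}
Let $\Lambda_i(u)=-\int(G(u)-G(\chi))\,d\mathfrak m_i$ for $i\le k$. These functionals do not depend on $p$. In the metric $g_\tau$, the function $u=u_{\A,p}$ satisfies
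\begin{equation}\label{lagr}
J_\A'(u)=\la\cdot\Lambda'(u),\qquad\Lambda(u)=\Lambda(U\circ\Theta_p^{-1})=:\sigma\,T_\A(p).
\end{equation}
We have $\Lambda_i(\chi\circ\Theta_p^{-1})=\sigma(Z_i,h_p)=\sigma a_i$. Hence
$$
\sigma\,(T_\A(p)-a)_i=-\int(G(U)-G(\chi))\varphi_{p,i}\,dv_{g_p}=O(\A)
$$
in $C^1$ with respect to $p$. So $a\mapsto T_\A(a,\tau)$ is a diffeomorphism close to the identity. Differentiating the energy and using \eqref{lagr}, we find
$$
\nabla_a\cA_\A=(D_aT_\A)^{\mathsf T}\la .
$$
The forms $\Lambda_i'(u)$ are independent by \eqref{dV}, so $u$ solves \eqref{AC} exactly when $\la=0$. This proves (a).

For the converse in (b), let $u_j$ solve \eqref{AC} in metrics $g_{\tau_j}$, with $\A_j$, $\tau_j$ and $d_{\A_j}(u_j)$ tending to $0$. Then $|u_j|\le1$ and $\Lambda(u_j)\to0$. There is a unique $a_j$ with $\Lambda(u_j)=\sigma T_{\A_j}(a_j,\tau_j)$, and $p_j=(a_j,\tau_j)\to0$. By Proposition \ref{P:reg}, $u_j\circ\Theta_{p_j}=u_{\xi_j}$ with $|\xi_j|_*\to0$. The choice of $a_j$ gives $\cG_{p_j}^k(\xi_j,0)=0$. By uniqueness, $u_j=u_{\A_j,p_j}$ for large $j$. Since the sequence was arbitrary, (b) holds for some $\delta_1>0$. Theorem \ref{T1} is proved. \qed

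\subsection{Proofs of Theorems \ref{T2} and \ref{T3}}
Put $c_*=(\pi^2-6)/12$.

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{T1}, we must decide whether $\cA_\A$ has critical points tending to $0$. Part (a) follows from $\cA_\A\to\cA$ in $C^1$. Part (c) follows from $(\cA-\cA_\A)/(c_*\A^2)\to\cB$ in $C^1$. In case (d),
$$
\cA_\A'(a)=(qc_q+o(1))\,a^{q-1}-(c_*\cB'(0)+o(1))\,\A^2\quad\text{as }(\A,a)\to0 .
$$
If $c_q\cB'(0)<0$ this has no small zero. If $c_q\cB'(0)>0$ it changes sign between $0$ and $K\A^{2/(q-1)}$, for a large constant $K$.

For (b), take Killing fields $X_l$ tangent to $\pp\Omega$ with $\langle X_l,\nu\rangle=Z_l$, and let $u=u_{\A,0}$. By invariance of the energy, \eqref{lagr}, and $u\to\chi$ in $L^1$,
$$
0=J_\A'(u)[X_lu]=-\sum_i\la_i\int X_l(G(u))\,d\mathfrak m_i=-\sigma\la_l+o(1)|\la| .
$$
Hence $\la=0$ for small $\A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
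Every component of $M\subset\R^N$ has nonempty boundary. A Jacobi field vanishing on $\pp M$ has zero Cauchy data there, so it vanishes by unique continuation. Thus the matrix $\mathsf G=(\int_{\pp M}Z_iZ_l)_{i,l\le k}$ is positive definite.

Choose compactly supported fields $X_i$ with $\langle X_i,\nn\rangle=zZ_i(y)$ on $\pp\Omega$ near $\pp M$. Let $g_\tau$ be the pullback of the Euclidean metric by $\mathrm{id}+\sum\tau_iX_i$. Since $\pp_\tau h_p\perp Z_1,\dots,Z_k$, equation \eqref{LS} and the first variation formula give
$$
\pp_{\tau_i}\cA(a,0)=\int_{M_a}H\langle X_i,\nu\rangle+\int_{\pp M_a}\langle X_i,\nn\rangle=(\mathsf Ga)_i+O(|a|^2).
$$
Hence $\nabla_a\cA_\A(0,\tau)=\mathsf G\tau+O(|\tau|^2+\A^2)$. By Brouwer's theorem this vanishes at some $\tau(\A)=O(\A^2)$, and $u_{\A,(0,\tau(\A))}\circ\Psi_\A^{-1}$ is the required solution.

Let $k=1$. If $0$ is essential, we use that $\cA_\A(\cdot,\tau(\A))\to\cA(\cdot,0)$ in $C^1$ whenever $\tau(\A)\to0$. If it is not, then $\pm\pp_a\cA(\cdot,0)\ge0$ near $0$ for one choice of sign. For $\tau=\pm\A$ we get $\pm\pp_a\cA_\A\ge c\A-C\A^2>0$ on a fixed neighborhood of $0$. By parts (a) and (b) of Theorem \ref{T1}, there are then no such solutions.
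\end{proof}

\section{The projected linear problem}\label{s:linear}

Here we prove Proposition \ref{P:lin}. Let $v=U+\phi$. For each $y$, the definition of $|\xi|_*$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{fibre}
\begin{gathered}
\int\big(\A|dv-dU|^2+\A^{-1}|W'(v)-W'(U)|^2\big)dz\le C\delta^2,\\
\int\big(\A|dv\otimes dv-dU\otimes dU|+\A^{-1}|W(v)-W(U)|\big)dz\le C\delta .
\end{gathered}
\end{equation}
The functions $\A U_z^2$, $\A^{-1}W(U)$ and $\A^{-1}W'(U)^2$ are bounded by $C\A^{-1}e^{-|z|/\A}$. We now differentiate \eqref{pull} twice.

The part of $F_p''(\xi)$ that is bilinear in $h_1,h_2$ is
$$
\int_\NN\Big(\frac\A2D_\hh^2\mathsf a[\hh_1,\hh_2](dv,dv)+\frac1\A D_\hh^2\mathsf b[\hh_1,\hh_2]\,W(v)\Big)dy\,dz .
$$
Integrate first in $z$. By \eqref{fibre}, we may replace $v$ by $U$, and then freeze the coefficients at $p=0$, $z=0$, $\hh=0$, with an error at most $C\delta\|h_1\|_{H^1}\|h_2\|_{H^1}$. Both $\int\frac\A2U_z^2\,dz$ and $\int\A^{-1}W(U)\,dz$ equal $\sigma/2$ up to exponentially small terms. By Lemma \ref{L:coef}, what remains is $\sigma Q(h_1,h_2)$.

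The part that is bilinear in $h_1,\phi_2$ is
$$
\int_\NN\Big(\A\,D_\hh\mathsf a[\hh_1](dv,d\phi_2)+\frac1\A D_\hh\mathsf b[\hh_1]\,W'(v)\phi_2\Big)dy\,dz .
$$
By Cauchy--Schwarz in $z$ and then in $y$, the same replacements cost at most $C\delta\|h_1\|_{H^1}\|\phi_2\|_\A$. By Lemma \ref{L:coef}, only the components of $D_\hh\mathsf a$ with one index $z$ and one index $y^i$ then contribute. They give
$$
\A\int_MD_\hh\mathsf a^{zi}[\hh_1]\;\pp_{y^i}\Big(\int U_z\phi_2\,dz\Big)dy,
$$
which vanishes by \eqref{orth}. The part that is bilinear in $\phi_1,\phi_2$ differs from $L$ by at most $C\delta\|\phi_1\|_\A\|\phi_2\|_\A$, since $|W''(v)-W''(U)|\le C\delta$. This proves \eqref{hess}.

Up to a term independent of $\xi$, we have $V_{p,i}(\xi)=-\int_\NN G(v)\,\mathsf c_i(p,y,z,h(y))\,dy\,dz$ with $\mathsf c_i$ smooth. Since $G'(\pm1)=0$, for each $y$
$$
\int\big(|G(v)-G(\chi)|+G'(v)^2\big)dz\le C\int|v-\chi|^2dz\le C\A .
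$$
Hence the derivative in $\phi$ has norm $O(\A)$. In the derivative in $h$ we may replace $v$ by $\chi$ and $p$ by $0$, with error $O(\delta)$. After these replacements the functional is $\sigma(Z_i,h)$ plus a constant. This proves \eqref{dV}. The same estimates, without the cancellations, bound $F_p''$, $V_{p,i}'$, $V_{p,i}''$ and their $p$-derivatives, because $\pp_p$ acts only on the smooth coefficients.

For \eqref{coer} we use the classical inequality
$$
\int_\R\big(f'^2+W''(w)f^2\big)\ge c\|f\|_{H^1(\R)}^2-C\Big(\int_\R fw'\Big)^2 .
$$
Take a partition $\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ for $|z|\le\sqrt\A$, $\chi_1=0$ outside $\{|z|\le2\sqrt\A\}$, and $|\nabla\chi_i|\le C\A^{-1/2}$. For $\phi$ satisfying \eqref{orth},
$$
L(\phi,\phi)=L(\chi_1\phi,\chi_1\phi)+L(\chi_2\phi,\chi_2\phi)+O(\A)\|\phi\|_\A^2 .
$$
On the support of $\chi_2$ we have $W''(U)\ge1$. On the support of $\chi_1$ the metric is a product up to a factor $1+O(\sqrt\A)$. Moreover \eqref{orth} gives $|\int\chi_1\phi\,w'(z/\A)\,dz|\le Ce^{-c/\sqrt\A}\|\phi(y,\cdot)\|_{L^2}$. Applying the one-dimensional inequality for each $y$ proves \eqref{coer}.

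Finally, consider the operator from $\cH\times\R^l$ to $\cH^*\times\R^l$ given by
$$
(h,\phi,\la)\mapsto\Big(\sigma Q(h,\cdot)+L(\phi,\cdot)-\sigma\sum_{i\le l}\la_i(Z_i,\cdot),\ \big(\sigma(Z_i,h)\big)_{i\le l}\Big).
$$
Its inverse is bounded uniformly in $\A$, by \eqref{coer} and because the eigenfunctions $Z_1,\dots,Z_l$ include a basis of $\ker Q$. On the convex set $\mathcal O$, the derivative of $\cG_p^l$ differs from this operator by at most $C\delta_0$. For small $\delta_0$ this gives injectivity, and integration along segments gives \eqref{stab}. \qed

\section{Regularity of layers and solution of the projected problem}\label{s:nonlinear}

\subsection{Proof of Proposition \ref{P:reg}}
Let $\omega_n$ be the volume of the unit ball of $\R^n$. We use the following theorem of Wang \cite[Section 11]{Wa}: \emph{if $u:\R^N\to[-1,1]$ is a nonconstant solution of $\Delta u=W'(u)$ and
$$
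\limsup_{R\to\infty}R^{-n}\int_{B_R}\Big(\frac12|\nabla u|^2+W(u)\Big)\le\sigma\omega_n,
$$
then $u(x)=w(\mathbf e\cdot x+t)$ for a unit vector $\mathbf e$ and some $t\in\R$.}

We drop the index $j$. Near $\pp\Omega$ we take boundary normal coordinates and reflect evenly. The doubled metric is Lipschitz, and the reflected $u$ is a $C^{2,1}$ solution of the reflected equation. Thus every point is the center of a chart of fixed size in which $g_{il}=\delta_{il}+O(|x|)$ and $|\pp g_{il}|\le C$. Balls refer to these charts. The \emph{dilated metric} is $\A^{-2}g_p$.

\medskip
\noindent\emph{Step 1. A gradient bound.} We work in the dilated metric, where
$$
\Delta u+(1-u^2)(u+\A f/\sqrt2)=0 .
$$
By the strong maximum principle $|u|<1$, so we can write $u=w(\psi)$. The positive functions $1\pm u$ solve linear Neumann problems with coefficients bounded in $C^2$. As $\sqrt2\,\psi=\log\frac{1+u}{1-u}$, the Harnack and Schauder estimates give
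\begin{equation}\label{psi}
|\nabla\psi|+|\nabla^2\psi|+|\nabla^3\psi|\le C .
\end{equation}
Put $P=|\nabla\psi|^2-1$. Then $\Delta\psi=\sqrt2\,uP-\A f$ and $\pp_\nn\psi=0$. Bochner's formula gives
\begin{equation}\label{P}
\cL P:=\Delta P-2\sqrt2\,u\langle\nabla\psi,\nabla P\rangle-2(1-u^2)|\nabla\psi|^2P=2|\nabla^2\psi|^2+O(\A^2).
\end{equation}
On the boundary, $\pp_\nn P=-2\langle\nabla_{\nabla\psi}\nn,\nabla\psi\rangle$, which is $O(\A)$ in $C^1$.

Let $\varrho$ be the dilated distance to $\pp\Omega$. For $s\in\{\frac14,\frac32\}$ and a small fixed $\epsilon_0>0$ put
$$
\beta_s=\big(1-\epsilon_0\,\varrho\,\zeta(\varrho)\big)(1-u^2)^{-s},
$$
omitting the first factor if $\pp\Omega=\emptyset$. Then $\pp_\nn\beta_s=\epsilon_0\beta_s$, and a direct computation gives
\begin{equation}\label{bar}
\frac{\cL\beta_s}{\beta_s}=-|\nabla\psi|^2\big((2-s)(1-u^2)+2s(1-s)u^2\big)-2su^2+O(\A+\epsilon_0).
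\end{equation}
Suppose that $P/\beta_{1/4}$ has a positive maximum $K$. At the maximum point $|\nabla\psi|>1$, so \eqref{bar} is at most $-\frac14$. If the point is interior, then $\cL(P-K\beta_{1/4})\le0$ there. If it is on the boundary, then $\pp_\nn(P-K\beta_{1/4})\ge0$. In both cases $K\le C\A$. Hence
\begin{equation}\label{Pup}
P\le C\A(1-u^2)^{-1/4}.
\end{equation}

\medskip
\noindent\emph{Step 2. Density.} In the original metric, $e(u)=\A^{-1}W(u)(P+2)$ and $\A|\nabla u|^2-e(u)=\A^{-1}W(u)P$. Use \eqref{Pup} where $1-u^2\ge\A$, and \eqref{psi} elsewhere. This gives
$$
\A|\nabla u|^2\le(1+C\A^{3/4})\,e(u)+C\A .
$$
Let $E(r)=\int_{B_r}e(u)$. Multiply \eqref{forced} by $x\cdot\pp u$ and integrate over $B_r$. The forcing term and the derivatives of the metric contribute $O(rE(r))$, since $G'(u)|\nabla u|\le e(u)$. We obtain
$$
(1+Cr)\,rE'(r)\ge NE(r)-\int_{B_r}\A|\nabla u|^2-CrE(r)\ge(n-C\A^{3/4}-Cr)E(r)-C\A r^N .
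$$
Since $\A^{3/4}|\log\A|\to0$, for each fixed small $r$ we get
\begin{equation}\label{mono}
\rho^{-n}E(\rho)\le e^{Cr}r^{-n}E(r)+o(1),\qquad\A\le\rho\le r .
\end{equation}
Now $e(u)\ge|\nabla G(u)|$. By lower semicontinuity and convergence of the total energy, the measures $e(u)\,dv$ converge on $\overline\Omega$ to $\sigma$ times the area measure of $M$. By orthogonality, the double of $M$ is a $C^1$ hypersurface. Letting $j\to\infty$ and then $r\to0$ in \eqref{mono}, we find, for arbitrary centers,
\begin{equation}\label{dens}
\limsup_j\rho_j^{-n}E(\rho_j)\le\sigma\omega_n\qquad\text{whenever }\A_j\le\rho_j\to0 .
\end{equation}
At centers where $\psi$ stays bounded we have $E(\A)\ge c\A^n$, so by \eqref{mono} these centers approach $M$. With the $L^1$ convergence, this shows that $u\to\chi$ locally uniformly off $M$.

\medskip
\noindent\emph{Step 3. The profile.} In the dilated metric, around points where $\psi$ stays bounded, $u$ subconverges in $C^2_{\rm loc}$ to an entire solution. By \eqref{dens} the limit satisfies the growth condition in Wang's theorem, and in particular it is not $0$. It is not $\pm1$ either, so it equals $w(\mathbf e\cdot x+t)$. Consequently, for every $T$,
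\begin{equation}\label{flat}
|P|+|\nabla^2\psi|\to0\quad\text{uniformly on }\{|\psi|\le T\}.
\end{equation}
In particular $|\nabla\psi|^2+u^2\ge\frac14$ everywhere, and $\Gamma=\{u=0\}$ is a smooth hypersurface orthogonal to $\pp\Omega$. The set $\{|\psi|\le T\}$ lies within dilated distance $T+1$ of $\Gamma$. Where $|u|\ge\frac12$ we have $\Delta(1-|u|)\ge\frac12(1-|u|)$. By comparison and \eqref{psi}, in the dilated metric,
\begin{equation}\label{decay}
|\nabla u|+|\nabla^2u|\le C(1-u^2)\le Ce^{-c\dist(\cdot,\Gamma)} .
\end{equation}
By \eqref{flat}, the flow of $\nabla\psi/|\nabla\psi|^2$ starting on $\Gamma$ has Jacobian $1+o(1)$ for times $|t|\le T$. So, in the original metric, $E(\rho+2T\A)\ge\big(\int_{-T}^Tw'^2-o(1)\big)|\Gamma\cap B_\rho|$. From \eqref{dens} we conclude that
\begin{equation}\label{area}
\limsup_j\rho_j^{-n}|\Gamma\cap B_{\rho_j}|\le\omega_n\qquad\text{whenever }\A_j\ll\rho_j\to0 .
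\end{equation}

\medskip
\noindent\emph{Step 4. The mean curvature of $\Gamma$ is bounded.} We work in the dilated metric. Let $\theta$ be the maximum norm of the second fundamental form of $\Gamma$. By \eqref{flat}, $\theta\to0$. Put $\vartheta=\theta+\A^{3/4}$ and $R=(\log\vartheta)^2$. We first show that
\begin{equation}\label{D2}
|\nabla^2\psi|\le C\vartheta^{8/9}(1-u^2)^{-1}\quad\text{in }\overline\Omega .
\end{equation}
At distance at least $R/4$ from $\Gamma$, this follows from \eqref{psi} and \eqref{decay}. So take a chart centered at a point of $\Gamma$, with $\nabla\psi$ pointing in the direction $x_N$ there.

Through each point of $\Gamma\cap B_{2R}$ passes a nearly flat graphical piece of $\Gamma$ of radius $c/\vartheta\gg R$. Two different sheets would contradict \eqref{area}. So $\Gamma\cap B_{2R}$ is a single graph, with slope $o(1)$ and $|x_N|\le C\vartheta R^2$. By Step 3, $v=u-w(x_N)$ tends to $0$ uniformly in $B_R$. Hence
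$$
-\Delta v+(3w^2-1+o(1))\,v=O(\A R)\ \text{ in }B_R,\qquad|v|\le C\vartheta R^2\ \text{ on }\{x_N=0\}.
$$
On $[0,\infty)$ the function $\Upsilon=10w+(1-w^2)^2$ lies between two positive constants, and
$$
-\Upsilon''+(3w^2-1)\Upsilon=20w^3+(1-7w^2)(1-w^2)^2\ge c>0 .
$$
So, for a small fixed $\epsilon_1>0$, the function
$$
C\,\Upsilon(|x_N|)\Big(\vartheta R^2+e^{\epsilon_1(\sqrt{1+|x|^2}-R)}\Big)
$$
is a positive supersolution in each half ball, and it dominates $|v|$ on the boundary. It follows that $|v|\le C\vartheta R^2$ in $B_{R/2}$. The same bound then holds in $W^{2,q}$ on unit balls centered in $B_{R/3}$, for every $q<\infty$. Interpolating with the uniform $C^{2,1}$ bound, with $q$ large, gives $\|v\|_{C^2(B_{R/3})}\le C\vartheta^{8/9}$.

Next, we have
$$
\tfrac1{\sqrt2}(1-u^2)^2\,\pp^2\psi=(1-u^2)\,\pp^2u+2u\,\pp u\otimes\pp u ,
$$
and the right hand side vanishes when $u$ is replaced by $u-v=w(x_N)$. Expanding in $v$ and using \eqref{decay}, we get $|\pp^2\psi|\le C(t+t^2)$ with $t=\vartheta^{8/9}/(1-u^2)$. Since $\pp^2\psi$ is bounded and the Christoffel symbols are $O(\A)$, this proves \eqref{D2}.

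By \eqref{psi} and \eqref{D2}, $|\nabla^2\psi|^2\le C|\nabla^2\psi|^{3/2}\le C\vartheta^{4/3}\beta_{3/2}$. Suppose that $P/\beta_{3/2}$ has a negative minimum $-K$. At the minimum point $|\nabla\psi|<1$. So \eqref{bar} with $s=\frac32$ is at most
$$
-\tfrac12|\nabla\psi|^2-u^2+O(\A+\epsilon_0)\le-\tfrac1{10}.
$$
Arguing as in Step 1, we get $K\le C(\vartheta^{4/3}+\A)\le C\vartheta^{4/3}$. With \eqref{Pup}, this gives $|P|\le C\vartheta^{4/3}$ on $\{|\psi|\le2\}$. The $W^{2,q}$ estimates for \eqref{P} and its boundary condition give the same bound for $P$ in $C^{1,1/4}$ near $\Gamma$. The mean curvature of $\Gamma$ is
$$
H=-\frac{\A f}{|\nabla\psi|}-\frac{\langle\nabla\psi,\nabla P\rangle}{2|\nabla\psi|^3},
\qquad\text{so}\qquad\|H\|_{C^{0,1/4}}\le C\vartheta^{4/3}.
$$

Suppose that $\theta\ge\A^{3/4}$ along a subsequence. Multiply lengths by $\theta$, and center at a point of maximal curvature. The rescaled hypersurfaces have curvature at most $1$, with equality at the origin. Their mean curvature is $O(\theta^{4/3-1-1/4})=o(1)$ in $C^{0,1/4}$. In boundary normal coordinates, orthogonality is a homogeneous Neumann condition for their graph functions. By Schauder estimates, their doubles subconverge in $C^2_{\rm loc}$ to a complete minimal hypersurface of $\R^N$ with curvature $1$ at the origin. By \eqref{area} its area in $B_\rho$ is at most $\omega_n\rho^n$ for all $\rho$. The monotonicity formula forces it to be a hyperplane, a contradiction.

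Thus $\vartheta\le2\A^{3/4}$ and $|H|\le C\A$. In the original metric this reads $|H|\le C$.

\medskip
\noindent\emph{Step 5. Convergence of $\Gamma$.} We return to the original metric. Fix small $\epsilon_2,\rho_0>0$. Let $\rho_j$ be the supremum of those $\rho\le\rho_0$ for which the oriented unit normal of $\Gamma$ oscillates by at most $\epsilon_2$ on $\Gamma\cap B_\rho(x)$, for every $x\in\Gamma$. By Step 3, $\rho_j\gg\A_j$. At scale $\rho_j$ the hypersurface consists of graphs with small slope and bounded mean curvature, so it satisfies uniform $W^{2,q}$ estimates.

Suppose that $\rho_j\to0$ along a subsequence. Dilate by $1/\rho_j$ around a point where the oscillation on $B_{2\rho_j}$ exceeds $\epsilon_2$. The hypersurfaces subconverge in $C^1_{\rm loc}$ to a complete minimal hypersurface. By \eqref{area} it is a hyperplane of multiplicity one, which contradicts the choice of the point.

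So $\rho_j\ge c>0$, and $\Gamma$ is bounded in $C^{1,1/2}$. Since $\Gamma$ approaches $M$, its normals approach $\pm\nu$. By Step 2, each line $\{y=\text{const}\}$ meets $\Gamma$. It does so only once, since two consecutive crossings would have nearly opposite normals at distance $o(1)$. Hence $\Gamma$ is the graph of a function $\bar h\to0$ in $C^1$, and $u>0$ above it.

\medskip
\noindent\emph{Step 6. The decomposition.} By Steps 3 and 5, at the point $(y,\bar h(y)+\A t)$ the quantities
\begin{equation}\label{three}
u-w(t),\qquad\A u_z-w'(t),\qquad\A\nabla_yu
\end{equation}
tend to $0$, uniformly for $y\in M$ and bounded $t$. By \eqref{decay} they are bounded by $Ce^{-c|t|}$. Put $\Xi(y,b)=\int u(y,z+b)U_z(z)\,dz$. Then $\Xi(y,\bar h+\A s)\to\int w(t+s)w'(t)\,dt$ in $C^1_{\rm loc}$ with respect to $s$, uniformly in $y$. The limit vanishes at $s=0$ and has derivative $\sigma$ there. So there is a smooth $h=\bar h+o(\A)$ with $\Xi(y,h(y))=0$. At these points $\A\,\pp_b\Xi\to\sigma$ and $\A\nabla_y\Xi\to0$, whence $h\to0$ in $C^1$.

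Since $\int UU_z\,dz=0$, the function $\phi=u\circ\Phi_h-U$ satisfies \eqref{orth}. Finally, \eqref{three} and \eqref{decay} give $|(h,\phi)|_*\to0$. \qed

\subsection{Proof of Proposition \ref{P:ex}}
We first impose $m$ constraints, which makes the layer a minimizer, and then release the last $m-k$ of them. Let $b\in\R^m$ and $\epsilon=(|p|+|b|+\A)^{1/2}$. Below, $o(1)$ refers to $\epsilon\to0$. By Lemma \ref{L:error},
\begin{equation}\label{F0}
|F_p(0)-\sigma|M||+\|F_p'(0)\|\le C(|p|+\A).
\end{equation}

\medskip
\noindent\emph{Step 1. A penalized problem.} Let $\bar z$ be a smooth function on $\overline\Omega$ that equals $z$ near $M$ and has the sign of $\chi$ off $M$. For $|u|\le1$ put
$$
D(u)=\int\bar z\,(G(\chi)-G(u))\,dv_g=\int|\bar z|\,|G(\chi)-G(u)|\,dv_g .
$$
The field $X=\zeta(z/\eta)Y/|Y|$ is tangent to $\pp\Omega$, equals $\nu$ on $M$, and has $|X|\le1$. By minimality, $|\Div X|\le C_0|\bar z|$. In the metric $g$ we therefore have
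\begin{equation}\label{calib}
J_\A(u)\ge\int\langle X,\nabla G(u)\rangle=\sigma|M|+\int(G(\chi)-G(u))\Div X\ge\sigma|M|-C_0D(u).
\end{equation}
By the direct method, there is a minimizer $u\in H^1(\Omega;[-1,1])$ of
$$
I(u)=J_{\A,p}(u)+|V_p^m(u)-b|+(C_0+1)(D(u)-\epsilon)_+ .
$$
If $G$ is extended by constants outside $[-1,1]$, it stays $C^{1,1}$, and truncation shows that $u$ minimizes $I$ in all of $H^1(\Omega)$. The penalties are convex functions of $V_p^m$ and $D$. Hence
$$
J_{\A,p}'(u)=\la\cdot(V_p^m)'(u)-sD'(u),\qquad|\la|\le1,\quad0\le s\le C_0+1 .
$$
Here $|\la|=1$ unless $V_p^m(u)=b$, and $s=0$ if $D(u)<\epsilon$. In particular $u$ solves \eqref{forced} with a smooth $f$ bounded in $C^3$.

We have $I(u)\le I(U)=F_p(0)+|b|\le\sigma|M|+C\epsilon^2$. Since $g_p=g+O(|p|)$, comparison with \eqref{calib} gives $D(u)\le C\epsilon$ and $J_{\A,p}(u)\to\sigma|M|$. The first bound implies $u\to\chi$ in $L^1$. By Proposition \ref{P:reg}, $u=u_\xi$ with $|\xi|_*=o(1)$.

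\medskip
\noindent\emph{Step 2. The penalties vanish.} The form $Q$ is coercive on the orthogonal complement of $Z_1,\dots,Z_m$. So Taylor's formula, \eqref{hess}--\eqref{coer} and \eqref{F0} give
$$
F_p(\xi)\ge F_p(0)-C\epsilon^2\|\xi\|+c\|\xi\|^2-C|V_p^m(\xi)|^2 .
$$
On the other hand, $I(u)\le I(U)$ gives $F_p(\xi)+|V_p^m(\xi)|\le F_p(0)+2|b|$. As $V_p^m(\xi)=o(1)$, we conclude that $\|\xi\|\le C\epsilon$. Comparing $u$ with $\chi\circ\Phi_h^{-1}$, we find
$$
D(u)\le C\|h\|_{L^2}^2+C\|U+\phi-\chi\|_{L^2}^2\le C\epsilon^2<\epsilon .
$$
Thus $s=0$. Testing the equation with the directions $(Z_i,0)\in\cH$ and using Proposition \ref{P:lin}, we obtain
\begin{equation}\label{mult}
\sigma\la_i=\mu_iV_{p,i}(\xi)+o(1)(\|\xi\|+|\la|)+O(|p|+\A),\qquad i\le m .
\end{equation}
Hence $\la=o(1)$, which forces $V_p^m(\xi)=b$. We have solved $\cG_p^m(\xi,\la)=(0,b)$ with $|\xi|_*+|\la|=o(1)$. By \eqref{stab} this solution depends continuously on $b$. Comparison with $(\xi,\la)=(0,0)$ in \eqref{stab} gives $\|\xi\|+|\la|\le C\epsilon^2$.

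\medskip
\noindent\emph{Step 3. Releasing the unstable directions.} If $m=k$, take $b=0$. Otherwise restrict to $b_1=\dots=b_k=0$. On the sphere $|b|=(|p|+\A)^{1/2}$, formula \eqref{mult} becomes $\sigma\la_i=\mu_ib_i+o(|b|)$. So $\sum_{i>k}\la_ib_i<0$ there. By Brouwer's theorem there is a $b$ inside this sphere for which $\la_{k+1}=\dots=\la_m=0$. This gives a zero of $\cG_p^k$ with $|\xi|_*+|\la|=o(1)$. It is unique in $\mathcal O$ by \eqref{stab}.

\medskip
\noindent\emph{Step 4. Dependence on $p$.} Let $v=U+\phi$. The derivative of $\xi\mapsto u_\xi$ sends $(\dot h,\dot\phi)$ to the function $\dot u$ given by
$$
\dot u\circ\Phi_h=\dot\phi-\dot h\,\frac{\zeta_2v_z}{1+\zeta_2'h}.
$$
Since $\A\int v_zU_z\,dz=\sigma+o(1)$, condition \eqref{orth} determines $\dot h$, and then $\dot\phi$, from $\dot u$. So this derivative is an isomorphism from $\cH$ onto $H^1(\Omega)$.

Now fix $\A$, and consider the elliptic problem
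$$
J_{\A,p}'(u)=\la\cdot V_p'(u),\qquad V_p(u)=0
$$
for $(u,\la)$ in H\"older spaces. Its linearization at our solution is Fredholm of index $0$. It corresponds to the derivative of $\cG_p^k$ under the isomorphism above, so it is injective. The implicit function theorem gives a smooth branch of solutions for nearby $p$. Applied to $\Xi(y,h(y))=0$, it also writes them as $u_\xi$ with $\xi$ depending smoothly on $p$. These solutions remain in $\mathcal O$, so by uniqueness they are the ones already constructed. \qed

\end{document}
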